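\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Bifurcation and saturation for general coupling]{Bifurcation and saturation for the Kuramoto model with general coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine the dynamics at the onset of synchronisation for
  mean-field phase oscillators with a general smooth coupling
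  function. When the first harmonic destabilises the incoherent state,
  the order parameter divided by $K-K_c$ converges, on the time scale
  $(K-K_c)^{-1}$, to the solution of an amplitude system with memory.
  Up to a rotation, this system does not depend on the frequency
  distribution. We then study it for all times in two open sets of
  couplings near the sine. With a repulsive second harmonic the
  instability saturates, which establishes the linear scaling predicted
  by Daido and Crawford. With an attractive second harmonic the
  amplitude blows up. The main tool is a bound on the echoes which is
  uniform in the time and in the amplitude.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
A large population of weakly coupled limit-cycle oscillators is
described by a density $f(t,\theta,\omega)$ of phases $\theta\in\T$
and natural frequencies $\omega\in\R$, which solves
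\begin{equation}\label{eq:kd}
  \partial_t f+\partial_\theta\Big[\Big(\omega+K\iint
  \Gamma(\theta'-\theta)f(t,\theta',\omega')\dd\theta'\dd\omega'\Big)f\Big]=0 .
\end{equation}
Here $\Gamma$ is the coupling function and $K$ the coupling
constant. The frequency marginal $g$ is conserved, and the incoherent
state $g/2\pi$ becomes unstable at a critical coupling $K_c$.

For $\Gamma=\sin$, Kuramoto \cite{kuramoto} predicted that the
instability saturates with an order parameter of size
$(K-K_c)^{1/2}$. Chiba \cite{chiba} and Dietert \cite{dietert} proved
this by reducing \eqref{eq:kd} to an ordinary differential equation on
a center manifold. Landau damping to the incoherent and to the
partially locked states is also understood in this case
\cite{dietert,fgg,dfg}, see \cite{df} for a review.

The couplings obtained from actual oscillators have higher harmonics,
and it was found in the 1990s that these change the transition
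\cite{strogatz}. Daido \cite{daido94,daido96} studied the stationary
states and found that a second harmonic replaces the exponent $1/2$ by
$1$. Crawford \cite{crawford} and Crawford and Davies \cite{cd}
expanded the dynamics on the unstable manifold. Their coefficients
diverge as $K\to K_c$, at the rates that correspond to Daido's
exponent. In that scaling all terms of the series have the same size,
so the expansion does not decide whether the growth stops. An ordinary
differential equation with a quadratic nonlinearity was later proposed
as normal form \cite{chiba,cn,chiba17}, where \cite{chiba17} states the
existence of the center manifold as an assumption. Komarov and
Pikovsky \cite{kp} found many further stationary states and tested
their stability by simulation. We do not know of a rigorous
description of the dynamics at onset in the presence of a second
harmonic.

The obstacle is visible in the Fourier variable $\xi$ dual to
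$\omega$. The reduction in \cite{dietert} uses that for the sine the
evolution on $\xi\ge0$ is closed, so that whatever phase mixing has
carried to $\xi<0$ is forgotten. A second harmonic reflects it back,
and it returns to the order parameter as an echo.

We show that near $K_c$ these echoes are the whole nonlinearity, and we
derive the system that they obey (Theorem~\ref{thm:limit}). No
smallness of the higher harmonics is needed for this. For couplings
near the sine we then decide whether the growth stops
(Theorem~\ref{thm:saturation}). A repulsive second harmonic saturates
it at Daido's amplitude. An attractive one, however weak, drives the
order parameter beyond every multiple of $K-K_c$.

The results on the amplitude system hold for all times. For
\eqref{eq:kd} they apply up to any fixed multiple of $(K-K_c)^{-1}$ as
$K\downarrow K_c$. We make no claim about $t\to\infty$ at fixed $K$.

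Amplitude equations with memory are known from formal critical layer
expansions for fluids and plasmas \cite{hickernell,bbp}, and the
analogy with oscillators is discussed in \cite{bs}. Our system
contains the Riccati equation of Ott and Antonsen \cite{oa}.

\subsection{Strategy and detailed results}
We write $\Gamma(\theta)=\sum_{l\ge1}\Im(h_le^{il\theta})$ and
\[
  \eta_l(t)=\iint e^{il\theta}f\dd\theta\dd\omega,\qquad
  \hat g(\xi)=\int e^{i\xi\omega}g\dd\omega,\qquad
  G(\lambda)=\int_0^\infty\hat g(\xi)e^{-\lambda\xi}\dd\xi .
\]
The order parameter is $r=|\eta_1|$. Throughout we assume the following.
\begin{enumerate}
\item[(A1)] $\Gamma$ is smooth, $\hat g$ decays faster than every
  power, and $g(0)>0$.
\item[(A2)] For $l\ge1$ and $\Re\lambda\ge0$, the function
  $1-\frac{K_c}2h_lG(\lambda)$ vanishes if and only if $l=1$ and
  $\lambda=0$. Moreover $\mu:=-G'(0)\ne0$, and
  $\lambda':=G(0)/(K_c\mu)$ has positive real part.
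\end{enumerate}
Condition (A2) says that one simple eigenvalue of the first harmonic
becomes unstable at $K_c$, seen in the frame in which it does not
rotate. It holds with $K_c=2/(\pi g(0))$ if $g$ is even with a strict
global maximum at $0$, $h_1=1$ and the other $h_l$ are real and less
than $1$. Indeed, then $0\le\Re G<G(0)=\pi g(0)$ for $\lambda\neq0$ and
$\mu=\int(g(0)-g(\omega))\omega^{-2}\dd\omega>0$. The Gaussian and the
Lorentzian are examples.

The small parameter is the growth rate
$\eps=(K-K_c)\Re\lambda'>0$. We take initial data
\begin{equation}\label{eq:data}
  f_{in}=\frac{g(\omega)}{2\pi}\big(1+\eps\,p(\theta,\omega)\big),
\end{equation}
where $p$ is bounded and has mean zero in $\theta$. With
$\br\xi=1+|\xi|$, we assume that
$\hat p_l(\xi)=\frac1{2\pi}\iint e^{il\theta+i\xi\omega}gp\dd\theta\dd\omega$
satisfies $|\hat p_l(\xi)|\le Cl^{-4}\br\xi^{-6}$. Put
\[
  \sigma=\frac{\lambda'}{\Re\lambda'},\qquad
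  \kappa_l=\frac{\pi g(0)}{G(0)}\,\frac{h_l}{h_1-h_l}\quad(l\ge2),\qquad
  A_0=\frac1\mu\int_0^\infty\hat p_1(\xi)\dd\xi .
\]

In the variables $\tau=\eps t$ and $x=\omega/\eps$, the
\emph{amplitude system} is
\begin{align}
  \partial_\tau A&=\sigma A+N_1, \label{eq:A}\\
  B_l&=\kappa_l\big(\delta_{l,2}A^2+N_l\big),\qquad l\ge2,\label{eq:B}\\
  \partial_\tau z&=ixz+A-\bar Az^2,\label{eq:z}\\
  \partial_\tau w_l&=l\Big(ixw_l+Aw_{l-1}-\bar Aw_{l+1}
    +\sum_{k\ge1}B_{l+k}\bar z^k\Big),\qquad
    N_l=\frac1\pi\int_\R w_l\dd x.\label{eq:w}
\end{align}
In \eqref{eq:w} we have $l\ge1$ and $w_0=0$. At $\tau=0$ we impose
$A=A_0$ and $z=w=0$. The amplitudes $A$ and $B_l$ are the rescaled
harmonics of the mean field, $z(\tau,x)$ describes the oscillators
near resonance, and $w(\tau,x)$ carries the echoes. The integral
defining $N_l$ is understood as a boundary value of the Fourier
transform, see Section~\ref{sec:transport}. There we also show that the
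system has a unique solution on a maximal interval $[0,T^*)$, and that
$A$ is unbounded if $T^*<\infty$.

Our first main result is that this system governs the bifurcation.

\begin{thm}\label{thm:limit}
  Assume {\rm(A1)} and {\rm(A2)}, and let $f$ solve \eqref{eq:kd} with
  initial data \eqref{eq:data}. Then for every $T<T^*$
  \[
    \frac{Kh_1}{2\eps}\,\eta_1(\tau/\eps)\to A(\tau)
    \quad\text{in $L^3(0,T)$ as $K\downarrow K_c$}.
  \]
\end{thm}

Since $\pi g(0)=\Re G(0)$ and $G(0)=2/(K_ch_1)$, the numbers $\kappa_l$
depend only on $\Gamma$. The imaginary part of $\sigma$ can be removed
by multiplying $A,z$ by $e^{-i\tau\Im\sigma}$ and $B_l,w_l$ by
$e^{-il\tau\Im\sigma}$, and translating $x$. After this $\sigma=1$,
and no trace of $g$ is left in the system.

Our second main result describes the solutions for all times. The
relevant amplitude is
\[
  A_*=\frac{3\pi}{16\,|\Re\kappa_2|}.
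\]

\begin{thm}\label{thm:saturation}
  For every $\delta>0$ there exists $\kappa_*>0$ with the following
  property. Suppose that $\sup_ll|\kappa_l|\le\kappa_*$, that
  $|\Im\kappa_2|<|\Re\kappa_2|$ and that $0<|A_0|\le1$.
  \begin{enumerate}
  \item[(i)] If $\Re\kappa_2<0$, then $T^*=\infty$, and for all
    sufficiently large $T$
    \[
      (1-\delta)A_*\le\frac{\int_0^T|A|^3\dd\tau}{\int_0^T|A|^2\dd\tau}
      \le(1+\delta)A_* .
    \]
    In particular $|A|$ reaches $(1-\delta)A_*$, and its root mean
    square over $[0,T]$ is at most $(1+\delta)A_*$.
  \item[(ii)] If $\Re\kappa_2>0$, then $T^*<\infty$.
  \end{enumerate}
\end{thm}

For the most studied example the two theorems combine as follows.

\begin{cor}
  Let $g$ satisfy {\rm(A1)} and be even with a strict global maximum
  at $0$. Let $\Gamma(\theta)=\sin\theta+h\sin2\theta$, $0<|A_0|\le1$
  and $\delta>0$. If $h<0$ is small enough, then for all sufficiently
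  large $T$
  \[
    \lim_{K\downarrow K_c}\frac1{K-K_c}\,
    \frac{\int_0^{T/\eps}r^3\dd t}{\int_0^{T/\eps}r^2\dd t}
    \in[1-\delta,1+\delta]\cdot\frac{3\pi}{4K_c^3\mu|h|}.
  \]
  If $h>0$ is small enough, then $\sup_tr(t)/(K-K_c)\to\infty$ as
  $K\downarrow K_c$.
\end{cor}

To lowest order in the amplitude, the nonlinearity is
\[
  N_1(\tau)\approx2\kappa_2\int_0^{\tau/2}A(\tau-s)^2\,\bar A(\tau-2s)\dd s .
\]
The estimates of Section~\ref{sec:transport} give
$A=A_0e^{\sigma\tau}+O(|A_0|^3)$ on bounded intervals. For a fixed
coupling, these solutions are therefore not described by a normal form
with nonlinearity $|A|A$. Such an equation does appear in a second
limit, in which the memory becomes short.

\begin{thm}\label{thm:logistic}
  Consider a sequence of amplitude systems with $\kappa_2\ne0$ and
  \[
    \sup_ll|\kappa_l|\to0,\qquad \Re\kappa_2/|\kappa_2|\to c,\qquad
    |\kappa_2A_0|\to\rho_0 .
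  \]
  Let $\rho'=\rho+\frac{16c}{3\pi}\rho^2$ with $\rho(0)=\rho_0$. Then
  $|\kappa_2A|\to\rho$ uniformly on every compact interval $[0,T]$ on
  which $\rho$ exists.
\end{thm}

The difficulty in Theorem~\ref{thm:saturation} is that echoes can
arrive from arbitrarily far in the past, so that a Gronwall estimate
is of no use. We find that a bilinear expression in $z$ and a solution
of the homogeneous version of \eqref{eq:w} solves a second transport
system with a conserved energy. By duality this gives
\begin{equation}\label{eq:echo}
  \sum_{l\ge1}\int_0^T|N_l-(l-1)B_l|^2\dd\tau
  \le\sum_{l\ge2}(l^2-1)\int_0^T|B_l|^2\dd\tau
\end{equation}
for all $A$, $B$ and $T$. For small $\kappa_l$ it follows that $A$
varies slowly in the mean, compared with the motion of the
oscillators.

It remains to find the sign of the echoes, that is, of
$\Re\int|A|\bar AN_1$. We do not evaluate this integral. Instead we
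construct a third vector in $L^2$ whose inner products with the echoes
and with $|A|A$ can both be computed. The constant in \eqref{eq:echo}
is small enough for these two numbers to force the sign.

Section~\ref{sec:transport} contains the energy estimate and the
well-posedness of the amplitude system. Theorem~\ref{thm:limit} is
proved in Section~\ref{sec:limit} and the echo estimate in
Section~\ref{sec:echo}. Section~\ref{sec:slow} treats slowly varying
amplitudes, and Section~\ref{sec:saturation} concludes the proofs of
Theorems~\ref{thm:saturation} and~\ref{thm:logistic}.

\section{Transport on the half-line}\label{sec:transport}

For a sequence $V=(V_l(\xi))_{l\ge1}$ and $J=\R^+$ or $J=\R$ let
\[
  \|V\|_J^2=\sum_{l\ge1}\frac1l\int_J|V_l|^2\dd\xi .
\]
This is the energy functional of \cite{dietert} with constant
weight. We omit $J$ if it is $\R^+$, and $e_l$ denotes the $l$th unit
sequence. Given coefficients $q_j(t)$, put
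\[
  (QV)_l=\sum_{j<l}q_jV_{l-j}-\sum_{j\ge1}\bar q_jV_{l+j}.
\]

\begin{lemma}\label{lem:energy}
  Suppose that $\sum_jj^2|q_j|$ and $\|S\|$ are integrable on $[0,T]$
  and that $\|V(0)\|<\infty$. Then
  \[
    \partial_tV_l=l\partial_\xi V_l+l(QV)_l+S_l,\qquad \xi>0,
  \]
  has a unique solution of bounded norm, and
  \begin{equation}\label{eq:energy}
    \begin{split}
    \|V(t)\|^2+\int_0^t\sum_l|V_l(s,0)|^2\dd s
    &=\|V(0)\|^2+2\Re\int_0^t\br{V,S}\dd s\\
    &\le\Big(\|V(0)\|+\int_0^t\|S\|\dd s\Big)^2 .
    \end{split}
  \end{equation}
  Instead of $V(0)$ one can prescribe $V(T)$ and the boundary values
  $V(\cdot,0)\in L^2(0,T;\ell^2)$. On $\R$ the same holds without the
  boundary term.
\end{lemma}
\begin{proof}
  Each component of a solution solves a scalar transport equation with
  source in $L^1_tL^2_\xi$. It therefore has a trace in $L^2_t$ and
  satisfies an energy identity. Sum these identities with the weights
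  $\varphi(l/L)/l$, where $\varphi$ is a smooth cutoff equal to $1$
  near $0$. As $Q$ is skew-Hermitian on $\ell^2$, it contributes at
  most
  \[
    2\sum_{l,j}|q_j|\,\Big|\varphi\Big(\frac lL\Big)-\varphi\Big(\frac{l+j}L\Big)\Big|\,
    \|V_l\|_2\|V_{l+j}\|_2 .
  \]
  The difference of the cutoffs is $O(j/l)$ uniformly in $L$, so this
  vanishes as $L\to\infty$ by dominated convergence. We obtain
  \eqref{eq:energy} and uniqueness. Existence, in either direction of
  time, follows by truncating in $l$, which preserves
  \eqref{eq:energy}.
\end{proof}

For a function $v(\tau,x)$ let
$\check v(\tau,\xi)=\frac1{2\pi}\int ve^{ix\xi}\dd x$, and let
$[v](\tau)$ be the trace of $\check v$ at $\xi=0^+$. If $v$ is
integrable in $x$, then $[v]=\frac1{2\pi}\int v\dd x$. The transform
turns \eqref{eq:w} into the equation of Lemma~\ref{lem:energy}, with
$q_1=A$ as the only coefficient. We define $N_l=2[w_l]$.

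\begin{lemma}\label{lem:wp}
  The amplitude system has a unique maximal solution with $A$
  continuous and $\sum_l|N_l|^2$ locally integrable. If $T^*<\infty$,
  then $A$ is unbounded.
\end{lemma}
\begin{proof}
  First let $A\in C[0,T]$ be given. Constants may depend on $T$ and
  $\|A\|_\infty$. Equation \eqref{eq:z} preserves the unit disc, and
  \[
    z(\tau,x)=\int_0^\tau e^{ix(\tau-s)}(A-\bar Az^2)\dd s .
  \]
  Plancherel's theorem and Gronwall's inequality give
  $\|z(\tau)\|_{L^2_x}\le C\|A\|_{L^2(0,\tau)}$. For two amplitudes they
  give $\|z^k-\tilde z^k\|_{L^2_x}\le Ck\|A-\tilde A\|_{L^2(0,\tau)}$. By
  Lemma~\ref{lem:energy},
  \[
    \|N\|_{L^2(0,\tau;\ell^2)}\le C\|A\|_{L^2(0,\tau)}\int_0^\tau\sum_jj^2|B_j|\dd s .
  \]
  The $\kappa_j$ decay rapidly, so \eqref{eq:B} is a linear Volterra
  equation for $B$. It is uniquely solvable by contraction on
  successive short intervals.

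  The equation for the difference of two solutions has the additional
  source $l((A-\tilde A)\tilde w_{l-1}-\overline{(A-\tilde A)}\tilde w_{l+1})$.
  We estimate it with the weight $l^{-3}$ in place of $l^{-1}$. The
  proof of Lemma~\ref{lem:energy} then gives the inequality in
  \eqref{eq:energy} with a factor $e^{C\|A\|_1}$ and with the weight
  $l^{-2}$ on the traces. This is enough to control $B-\tilde B$, and
  the Volterra argument yields
  \[
    \|N_1-\tilde N_1\|_{L^2(0,\tau)}\le C\|A-\tilde A\|_{L^2(0,\tau)} .
  \]
  Picard iteration now solves \eqref{eq:A} and continues the solution
  while $A$ is bounded.
\end{proof}

\section{Convergence to the amplitude system}\label{sec:limit}

As the interaction is smooth, \eqref{eq:kd} has a unique global
solution, given by its characteristics \cite{neunzert}. It stays in
$L^2$. Let $q_l=\frac K2h_l\eta_l$, so that the velocity is
$\omega+2\sum_l\Im(q_le^{-il\theta})$. The transforms
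$u_l(t,\xi)=\iint e^{il\theta+i\xi\omega}f\dd\theta\dd\omega$, $l\ge1$,
satisfy $\eta_l=u_l(t,0)$ and
\begin{equation}\label{eq:u}
  \partial_tu_l=l\big(\partial_\xi u_l+q_l\hat g+(Qu)_l+(Hu)_l\big),\qquad
  (Hu)_l(\xi)=\sum_{k\ge1}q_{l+k}\overline{u_k(-\xi)} .
\end{equation}
The operator $H$ is the reflection that causes the echoes. With
$\mathfrak q=\sum_{j\ge2}j^4|q_j|$ we have
$\|(l(Hu)_l)_l\|_\R\le\mathfrak q\|u\|_\R$.

On $\xi>0$ we split $u=a+be_2+\tilde u$, where
\begin{align*}
  a_l(t,\xi)&=\eps\hat p_l(\xi+lt)+l\int_0^tq_l(s)\,\hat g(\xi+l(t-s))\dd s,\\
  b(t,\xi)&=2\int_0^tq_1(s)\,a_1(s,\xi+2(t-s))\dd s .
\end{align*}
The formula for $a$ will also be used for $\xi<0$. At $\xi=0$ the
splitting gives Volterra equations for the $q_l$, which we solve first.

\begin{lemma}\label{lem:volterra}
  Let $F=\frac{K-K_c}KG(0)q_1+\eps\hat p_1+\tilde u_1(\cdot,0)$. For $K$
  near $K_c$ there are finite measures $\varrho_l$ on $\R^+$ such that
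  \begin{align}
    q_1&=\frac1\mu\int_0^tF\dd s+\varrho_1*F,\label{eq:q1}\\
    q_l&=\varrho_l*\big(\eps\hat p_l(l\,\cdot)+\delta_{l,2}b(\cdot,0)
      +\tilde u_l(\cdot,0)\big),\qquad l\ge2.\label{eq:ql}
  \end{align}
  The measure $\varrho_1$ does not depend on $K$. For $l\ge2$ the
  total variation of $\varrho_l$ is at most $C|h_l|$, and as $K\to K_c$
  it converges in total variation to a measure of mass
  $\kappa_l/(\pi g(0))$.
\end{lemma}
\begin{proof}
  We use the theorem of Paley, Wiener and Gel'fand
  \cite[Ch.~2, Thm~4.1 and Ch.~4, Thm~4.3]{gls}. Consider the algebra
  of constants plus Laplace transforms of functions in
  $L^1(\R^+,\br t^m\dd t)$, $m\ge0$. An element is invertible if it has
  no zero in $\{\Re\lambda\ge0\}\cup\{\infty\}$.

  For $l\ge2$ the transform of $\varrho_l$ is
  $\frac K2h_l/(1-\frac K2h_lG(\lambda/l))$. The claims follow from
  (A2), and from the Neumann series for large $l$.

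  For $l=1$ the equation is $G(0)q_1-\hat g*q_1=F$. The function
  $(1+\lambda)(G(0)-G(\lambda))/\lambda$ lies in the algebra with $m=1$
  and has no zero. Its inverse $\Phi$ satisfies $\Phi(0)=1/\mu$, and
  \[
    \frac1{G(0)-G(\lambda)}=\frac1{\mu\lambda}+\Phi(\lambda)
    +\frac{\Phi(\lambda)-\Phi(0)}\lambda .
  \]
  The last two terms lie in the algebra with $m=0$ and define
  $\varrho_1$.
\end{proof}

We introduce the rescaled quantities
\begin{gather*}
  A^\eps(\tau)=\frac1{\mu\eps}\int_0^{\tau/\eps}F\dd s
    +\frac1\mu\int_{\tau/\eps}^\infty\hat p_1\dd s,\qquad
  B^\eps_l(\tau)=\frac{\pi g(0)}{\mu\eps^2}\,q_l(\tau/\eps),\\
  W^\eps(\tau,\xi)=\frac{\tilde u(\tau/\eps,\xi/\eps)}{\mu\eps^2},\qquad
  N^\eps(\tau)=W^\eps(\tau,0).
\end{gather*}
Then $A^\eps(0)=A_0$ and
\begin{equation}\label{eq:Aeps}
  \partial_\tau A^\eps=\frac{K_c}K\,\sigma\,\frac{q_1}\eps+N^\eps_1,\qquad
  q_1=\eps A^\eps+\tilde q,\qquad
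  \tilde q=\varrho_1*F-\frac\eps\mu\int_t^\infty\hat p_1\dd s .
\end{equation}

Fix $T<T^*$ and put $\gamma=\eps^{7/8}$. Let $T_\eps\le T$ be maximal
such that, on the time interval $[0,T_\eps/\eps]$,
\begin{equation}\label{eq:boot}
  |A^\eps|\le1+\sup_{[0,T]}|A|\qquad\text{and}\qquad
  \|F\|_1+\|F\|_2+\|\mathfrak q\|_1\le\gamma .
\end{equation}
In the rest of this section, norms in time refer to this interval.

\begin{lemma}\label{lem:apriori}
  For small $\eps$ we have
  $\|F\|_1+\|F\|_2+\|\mathfrak q\|_1\le C\eps$ and
  \[
    \sup_t\|u\|_\R\le C\sqrt\eps,\qquad
    \sup_\tau\|W^\eps\|+\|N^\eps\|_{L^2(0,T_\eps;\ell^2)}\le C .
  \]
  On $\xi>0$ the remainder solves
  \begin{equation}\label{eq:rem}
    \partial_t\tilde u_l=l\big(\partial_\xi\tilde u_l+(Q\tilde u)_l+(Hu)_l\big)+S_l
    \qquad\text{with}\quad\int\|S\|\dd t\le C\eps^{7/4}.
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:Aeps} and \eqref{eq:boot} we have
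  $\|\tilde q\|_1+\|\tilde q\|_2\le C\gamma$, and hence $\|q_1\|_1\le C$
  and $\|q_1\|_2\le C\sqrt\eps$. Young's inequality gives
  \[
    \sum_ll\,\|a_l(t)\|_{L^2(\R)}\le C(\eps+\|q_1\|_2+\|\mathfrak q\|_1)\le C\sqrt\eps .
  \]
  On $\R$ the difference $u-a$ has zero initial data and source
  $l(Qa+Hu)_l$. Lemma~\ref{lem:energy} shows
  $\sup\|u\|_\R\le C\sqrt\eps+\gamma\sup\|u\|_\R$, which is the bound on
  $u$.

  Let $k(t)=\br t^{-2}$, $\alpha_1=\eps k+k*|q_1|$ and
  $\alpha_2=\eps k+k*\mathfrak q$. Then
  $\|\alpha_1\|_\infty+\|\alpha_2\|_\infty+\|\alpha_2\|_1\le C\gamma$, and
  for $\xi\ge0$
  \[
    |a_1|\le\frac{C\alpha_1}{\br\xi^{4}},\qquad
    \sum_{l\ge2}l|a_l|\le\frac{C\alpha_2}{\br\xi^{4}},\qquad
    |b|\le\frac{C\,k*(|q_1|\alpha_1)}{\br\xi^2}\le\frac{C\gamma^2}{\br\xi^2}.
  \]
  Equation \eqref{eq:rem} holds with
  $S_l=l(Q(a+be_2))_l-2\delta_{l,2}q_1a_1$. The product $q_1a_1$
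  cancels in this expression. Using $|q_1|\le C\eps+|\tilde q|$, we find
  \[
    \int\|S\|\dd t\le C\int\big(|q_1|\alpha_2+\gamma\mathfrak q+\gamma^2|q_1|\big)\dd t
    \le C\gamma^2 .
  \]

  Next, $\|b(\cdot,0)\|_1\le C(\eps\|q_1\|_1+\|q_1\|_2^2)\le C\eps$. By
  \eqref{eq:ql} this gives
  \[
    \int_0^{\tau/\eps}\mathfrak q\dd t\le C\eps\big(1+\|N^\eps\|_{L^1(0,\tau;\ell^2)}\big).
  \]
  We apply Lemma~\ref{lem:energy} to \eqref{eq:rem} and rescale:
  \[
    \|W^\eps(\tau)\|+\|N^\eps\|_{L^2(0,\tau;\ell^2)}
    \le C\big(1+\|N^\eps\|_{L^1(0,\tau;\ell^2)}\big).
  \]
  The Cauchy--Schwarz inequality on successive short intervals bounds
  the left side. The bounds on $\mathfrak q$ and $F$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
  By Lemma~\ref{lem:apriori} the second condition in \eqref{eq:boot}
  holds strictly, and $A^\eps$ is bounded in $H^1(0,T_\eps)$. Along a
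  subsequence, $T_\eps\to T_0>0$ and $A^\eps$ converges uniformly to some
  $\tilde A$, while $W^\eps$ and $N^\eps$ converge weakly to some $W$ and
  $N$. Since $\|\tilde q\|_1+\|\tilde q\|_2\le C\eps$, also
  $q_1/\eps\to\tilde A$ in $L^2_\tau$. So \eqref{eq:A} holds in the limit.

  To find the limit of $b$, replace $q_1$ by $\eps A^\eps$ and drop
  $\hat p_1$. This changes $b(\cdot,0)$ by $O(\eps^2)$ in $L^1_t$. As
  \[
    2\int_0^\infty\!\!\int_0^\infty\hat g(2s+s')\dd s'\dd s
    =\int_0^\infty\xi\hat g(\xi)\dd\xi=\mu,
  \]
  dominated convergence gives $\eps^{-2}b(\tau/\eps,0)\to\mu\tilde A^2$ in
  $L^1_\tau$. In the variable $\tau$ the measures $\varrho_l$ concentrate
  at $0$. By \eqref{eq:ql}, $B^\eps_l$ is thus the sum of two terms. One
  converges weakly in $L^1$ to
  $B_l=\kappa_l(\delta_{l,2}\tilde A^2+N_l)$. The other comes from
  $\hat p_l$ and concentrates at $\tau=0$. Both are $O(|h_l|)$ in $L^1$.

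  An oscillator with frequency $\eps x$ moves according to
  \[
    \partial_\tau\theta=x+2\Im(\tilde Ae^{-i\theta})+o(1),
  \]
  where the error tends to zero in $L^1_\tau$, uniformly in $\theta$ and
  $x$. Without the error, $e^{i\theta}$ solves \eqref{eq:z}. The flow of
  \eqref{eq:z} consists of M\"obius maps of the disc, so for uniformly
  distributed initial phases the mean of $e^{ik\theta}$ is $z^k$.
  Therefore the true mean $c^\eps_k(\tau,x)$ of $e^{ik\theta}$ at
  frequency $\eps x$ converges uniformly to $z^k$. We have
  \[
    \eps^{-1}\overline{u_k(\tau/\eps,-\xi/\eps)}
    =\int g(\eps x)\,\overline{c^\eps_k(\tau,x)}\,e^{ix\xi}\dd x,
  \]
  and this is $O(\sqrt k)$ in $L^2_\xi$ by Lemma~\ref{lem:apriori}.
  Hence it converges to $g(0)\int\bar z^ke^{ix\xi}\dd x$, weakly in
  $L^2_\xi$ and uniformly in $\tau$. The limit is weakly continuous in
  $\tau$ and vanishes at $\tau=0$. So the concentrating part of
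  $B^\eps_{l+k}$ does not contribute to the product.

  We can now pass to the limit in the rescaled equation
  \eqref{eq:rem}, using test functions that need not vanish at $\xi=0$.
  The source $S$ disappears because $\eps^{7/4}=o(\eps^{3/2})$. The terms
  of $Q$ with $j\ge2$ disappear because $\|\mathfrak q\|_1\to0$. What
  remains is the equation for $2\check w$ on $\xi>0$, with trace $N$.

  By Lemma~\ref{lem:wp}, $\tilde A=A$. Then the first condition in
  \eqref{eq:boot} also holds strictly, so $T_\eps=T$ for small $\eps$
  and the whole family converges.

  Finally, $\tilde q$ is the sum of $\varrho_1*\tilde u_1(\cdot,0)$ and a
  term that is $O(\eps)$ in $L^1\cap L^\infty$. The former is
  $O(\eps^{3/2})$ in $L^2$, and it is bounded because $q_1$ is. Thus
  $\int|\tilde q|^3\dd t=O(\eps^3)$, and $\tilde q/\eps\to0$ in $L^3_\tau$.
\end{proof}

\section{Uniform control of the echoes}\label{sec:echo}

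In this section $A\in C[0,T]$ and $B$ are arbitrary, with
$\sum_ll^2\|B_l\|_2<\infty$. The functions $z$, $w$ and $N$ are defined
by \eqref{eq:z} and \eqref{eq:w}. We test $w$ against solutions of
\begin{equation}\label{eq:v}
  \partial_\tau v_l=l(ixv_l+Av_{l-1}-\bar Av_{l+1}),\qquad v_0=0 .
\end{equation}
For each $x$ this equation conserves $|v|^2:=\sum_l|v_l|^2/l$. We
consider solutions for which $I(v):=\frac1{2\pi}\int|v|^2\dd x$ is
finite.

\begin{lemma}\label{lem:psi}
  Let $v$ be such a solution, and put
  \[
    \Psi_l=2\sum_{k=1}^{l-1}z^{l-k}v_k-(l-1)v_l,\qquad l\ge1 .
  \]
  Then
  \[
    \sum_{l\ge1}\|[v_l]\|_{L^2(0,T)}^2\le I(v)\qquad\text{and}\qquad
    \sum_{l\ge2}\frac{\|[\Psi_l]\|_{L^2(0,T)}^2}{l^2-1}\le I(v).
  \]
\end{lemma}
\begin{proof}
  The first bound is Lemma~\ref{lem:energy}. For the second,
  differentiate $\Psi_l$ using \eqref{eq:z} and \eqref{eq:v}. The
  coefficient of $A$ is
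  \[
    2\sum_{k<l}\big((l-k)z^{l-k-1}v_k+kz^{l-k}v_{k-1}\big)-l(l-1)v_{l-1}
    =(l+1)\Psi_{l-1},
  \]
  and the coefficient of $-\bar A$ is
  \[
    2\sum_{k<l}\big((l-k)z^{l-k+1}v_k+kz^{l-k}v_{k+1}\big)-l(l-1)v_{l+1}
    =(l-1)\Psi_{l+1}.
  \]
  So $\Psi_1=0$ and
  \[
    \partial_\tau\Psi_l=ilx\Psi_l+(l+1)A\Psi_{l-1}-(l-1)\bar A\Psi_{l+1}.
  \]
  This system is skew-Hermitian for the weights $(l^3-l)^{-1}$,
  $l\ge2$. By the Cauchy--Schwarz inequality,
  $\sum_l|\Psi_l|^2/(l^3-l)\le C|v|^2$, so the proof of
  Lemma~\ref{lem:energy} applies. The traces now carry the weights
  $(l^2-1)^{-1}$. At $\tau=0$ we have $z=0$, and there
  \[
    \sum_{l\ge2}\frac{|\Psi_l|^2}{l^3-l}
    =\sum_{l\ge2}\frac{l-1}{l+1}\,\frac{|v_l|^2}l\le|v|^2 .\qedhere
  \]
\end{proof}

\begin{remark*}
  The systems for $v$ and $\Psi$ are the holomorphic discrete series
  representations of $SU(1,1)$ with lowest weights $1$ and $2$
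  \cite{bargmann}.
\end{remark*}

Let $\mathcal H$ be the orthogonal sum of $L^2(0,T;\ell^2)$ and the
space with norm $\|\cdot\|$. In $\mathcal H$ define
\[
  \mathbf n=\big((N_l-(l-1)B_l)_l,\ 2\check w(T)\big),\qquad
  \mathbf v=\big(([v_l])_l,\ \check v(T)\big),
\]
with the second components restricted to $\xi>0$. The second component
of $\mathbf n$ consists of the echoes that have not yet arrived at time
$T$.

\begin{prop}\label{prop:echo}
  We have $\|\mathbf v\|_{\mathcal H}^2\le I(v)$ and
  \begin{equation}\label{eq:dual}
    \br{\mathbf n,\mathbf v}=\sum_{l\ge2}\int_0^TB_l\,\overline{[\Psi_l]}\dd\tau .
  \end{equation}
  Moreover $\|\mathbf n\|_{\mathcal H}^2\le\sum_l(l^2-1)\|B_l\|_2^2$. In
  particular \eqref{eq:echo} holds.
\end{prop}
\begin{proof}
  By \eqref{eq:energy},
  $\|\mathbf v\|^2_{\mathcal H}=\|\check v(0)\|^2\le I(v)$. The source in
  the equation for $\check w$ is supported in $\xi\ge0$, because $z$
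  lies in the Hardy space of the upper half-plane. Polarising
  \eqref{eq:energy} and using Plancherel's theorem, we get
  \[
    \br{2\check w(T),\check v(T)}+\sum_l\int_0^TN_l\overline{[v_l]}\dd\tau
    =\sum_{l,k\ge1}\int_0^TB_{l+k}\,\overline{[2z^kv_l]}\dd\tau .
  \]
  This is \eqref{eq:dual}.

  By Lemma~\ref{lem:energy}, every element of $\mathcal H$ equals
  $\mathbf v$ for a solution with $\check v(0)$ supported in $\xi>0$.
  For this solution $I(v)=\|\mathbf v\|^2_{\mathcal H}$. The bound on
  $\mathbf n$ now follows from \eqref{eq:dual} and Lemma~\ref{lem:psi}.
\end{proof}

\section{Slowly varying amplitudes}\label{sec:slow}

Now let $A\in H^1(0,T)$, $B_2=A^2$ and $B_l=0$ for $l\ge3$. We write
$N^0$ for the resulting $N$. With norms over $[0,T]$, put
\[
  E=\|A\|_2,\qquad P=\|A\|_4^2,\qquad M=\|A\|_\infty,\qquad
  D=\|A'\|_2+M^{3/2}.
\]

\begin{prop}\label{prop:slow}
  For every $\delta>0$,
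  \begin{align}
    \Big|\int_0^T\bar AN^0_1\dd\tau-\frac{16}{3\pi}\int_0^T|A|^3\dd\tau\Big|
      &\le(\delta P+C_\delta D)E,\label{eq:slow0}\\
    \Big|\int_0^T|A|\bar AN^0_1\dd\tau-1.08\,P^2\Big|
      &\le0.63\,P^2+CD^2 .\label{eq:slow1}
  \end{align}
  The constants do not depend on $A$ or $T$.
\end{prop}

Proposition~\ref{prop:echo} gives $\|N_1^0\|_2\le\sqrt3P$, so both
estimates are immediate when $D/P$ is bounded below. We therefore fix a
large $R$ and write $o(1)$ for quantities that tend to zero with $D/P$
at fixed $R$. Put
\[
  \Lambda=2RM,\qquad E_0=E,\qquad E_1=P .
\]
Since $P\le ME$, we have $M^{2+p}=o(1)PE_p$ for $p=0,1$.

Let $\zeta$ solve \eqref{eq:z} with the final condition $\zeta(T)=0$.
The inhomogeneous terms cancel in
\[
  \Delta_l=z^l-\zeta^l,
\]
so $\Delta$ solves \eqref{eq:v}. Its components are bounded by $2$,
however long the time interval is. The corresponding $\Psi$ has
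\[
  \Psi_2=(z-\zeta)^2,\qquad \Psi_3=2(z-\zeta)^2(z+\zeta).
\]
Put $\E(x)=|\Delta|^2=-\log(1-|z(T,x)|^2)$. If $\chi(x)$ is bounded,
then $\chi\Delta$ also solves \eqref{eq:v}. Lemma~\ref{lem:psi} thus
gives, for $s=1,2$,
\begin{equation}\label{eq:kato}
  \big\|[\chi(z-\zeta)^s]\big\|_2^2+\big\|[\chi(z-\zeta)^s(z+\zeta)]\big\|_2^2
  \le C\int\chi^2\E\dd x .
\end{equation}
The right side is controlled by a version of the trace formulae of
Zakharov and Shabat \cite{zs}.

\begin{lemma}\label{lem:trace}
  For $p=0,1$,
  \[
    \frac1{2\pi}\int\min(|x|,\Lambda)^{2p}\,\E\dd x\le(1+o(1))E_p^2 .
  \]
  For $v=\Delta$ we have $\mathbf v=(Ae_1,0)$.
\end{lemma}
\begin{proof}
  For a finite sequence $\phi(\tau)$, let $Y\phi$ be the value at time
  $T$ of the solution of \eqref{eq:v} with zero initial data and source
  $l\phi_l$. Its pairing with a homogeneous solution is
  $\sum_l\int\phi_l\bar v_l\dd\tau$. Integrating in $x$ and using the
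  first bound of Lemma~\ref{lem:psi}, we get $I(Y\phi)\le\|\phi\|_2^2$.
  As $\Delta(T)=Y(Ae_1)$, this is the case $p=0$.

  Let $\phi=A\min(1,\Lambda\tau,\Lambda(T-\tau))$. The sequence
  $\phi e_1$ vanishes at both ends. Inserting it into \eqref{eq:v} shows
  \[
    ixY(\phi e_1)=Y(\phi'e_1-A\phi e_2).
  \]
  For $p=1$ the square root of the left side in the lemma is therefore
  at most
  \[
    P+\|\phi'\|_2+\Lambda\|A-\phi\|_2\le P+\|A'\|_2+CM\sqrt\Lambda=(1+o(1))P .
  \]

  The transforms of $z^l$ and $\zeta^l$ are supported in $\xi\le0$ and
  $\xi\ge0$, respectively. Hence $\check\Delta(T)=0$ on $\xi>0$. The
  transforms of the $\zeta^l$ solve the transport system with source
  $A\delta_{\xi=0}e_1$. They therefore jump by $-Ae_1$ at $\xi=0$, which
  gives $[\Delta]=Ae_1$.
\end{proof}

We use the weights
\[
  \chi_p(x)=c_p\int_0^\Lambda\one_{\Omega<|x|<2\Omega}\,\Omega^{p-1}\dd\Omega,
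  \qquad c_0=\frac1{\log2},\quad c_1=2 .
\]
They satisfy $0\le\chi_p\le\min(|x|,\Lambda)^p$, with equality on the
right for $0<|x|\le\Lambda$.

\begin{lemma}\label{lem:frozen}
  Let $s\in\{1,2\}$, $p\in\{0,1\}$ and $a=|A|^{2-s}\bar A^s$. Then
  \[
    \int_0^T\!\!\int a\,\chi_p\,(z-\zeta)^s\dd x\dd\tau
    =c_{s,p}\int_0^T|A|^{3+p}\dd\tau+\big(O(R^{-1})+o(1)\big)PE_p,
  \]
  where $c_{s,p}=2^{s+p+1}\int_{-1}^1|y|^p(1-y^2)^{s/2}\dd y$. In
  particular $c_{2,0}=\frac{32}3$, $c_{2,1}=8$ and $c_{1,1}=\frac{16}3$.
\end{lemma}
\begin{proof}
  Let $\psi$ be smooth with values in $[0,1]$, equal to $1$ on
  $[0,\frac12]$ and to $0$ on $[1,\infty)$. In the integral defining
  $\chi_p$ insert $1=\psi+(1-\psi)$, where $\psi=\psi(R|A|/\Omega)$.

  \emph{Fast oscillators.} We start with the term containing $\psi$. By
  \eqref{eq:z},
  \[
    (z-\zeta)^s=\frac1{isx}\,\partial_\tau(z-\zeta)^s
    +\frac{\bar A}{ix}(z-\zeta)^s(z+\zeta).
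  \]
  Integrate by parts in $\tau$ and apply \eqref{eq:kato} with
  $\chi=x^{-1}\one_{\Omega<|x|<2\Omega}$. Apart from boundary terms,
  the shell $\Omega<|x|<2\Omega$ contributes at most
  \[
    \frac C\Omega\Big(\int_{\Omega<|x|<2\Omega}\E\dd x\Big)^{1/2}
    \Big(\int_{R|A|\le\Omega}|A|^2\big(|A'|^2+|A|^4\big)\dd\tau\Big)^{1/2}.
  \]
  Integrate this against $\Omega^{p-1}\dd\Omega$. By the Cauchy--Schwarz
  inequality, Lemma~\ref{lem:trace} and
  $|A|^2\int_{R|A|}^\infty\Omega^{-3}\dd\Omega=1/(2R^2)$, the result is
  $O(R^{-1})PE_p$. The boundary terms are at most
  $C|A|^2\int_{R|A|}^\Lambda\Omega^{p-1}\dd\Omega\le C_RM^{2+p}$.

  The remaining term is $\iint m(A,x)(z-\zeta)^s\dd x\dd\tau$. Here $m$
  is homogeneous of degree $2+p$, vanishes for $|x|\ge4R|A|$, and equals
  $a|x|^p$ for $|x|\le R|A|$. It is smooth where $A\ne0$ and $x\ne0$.

  \emph{Drifting oscillators.} Freeze $A$ and let $|x|>2|A|$. Then the
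  flow of \eqref{eq:z} is conjugate to a rotation by a M\"obius map of
  the disc. Call its period $\mathcal T$. Along this flow $(z-\zeta)^s$
  is a holomorphic function of the rotation factor in the closed disc
  and vanishes at its centre. So its mean over a period is zero.
  Consequently
  \[
    \Pi(A,x,z,\zeta)=\frac1{\mathcal T}\int_0^{\mathcal T}t\,(z(t)-\zeta(t))^s\dd t,
  \]
  computed with the frozen flow, has derivative $(z-\zeta)^s$ along that
  flow. It is smooth, and homogeneous of degree $-1$ in $(A,x)$.

  For $\nu>0$ let $m_\nu$ be $m$ times a smooth homogeneous cutoff that
  vanishes for $|x|\le(2+\nu)|A|$ and equals $1$ for
  $|x|\ge(2+2\nu)|A|$. Along the true solutions,
  \[
    \partial_\tau(m_\nu\Pi)=m_\nu(z-\zeta)^s+O_{R,\nu}\big(|A|^p|A'|\,\one_{|x|\le4R|A|}\big).
  \]
  So $m_\nu$ contributes $O_{R,\nu}(DE_p+M^{2+p})$. The rest of the
  region $|x|>2|A|$ contributes $O(\nu)PE_p$. As $\nu$ is arbitrary, the
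  whole region contributes $o(1)PE_p$.

  \emph{Locked oscillators.} Let $L$ be large. Call $\tau$ good if
  $A(\tau)\ne0$, the interval $|t-\tau|\le L/|A(\tau)|$ lies in $[0,T]$,
  and $|A(t)-A(\tau)|\le|A(\tau)|/L$ on it. If the second condition
  fails, then $|A(\tau)|\le\min(M,L/\min(\tau,T-\tau))$. If the third
  fails, the Hardy--Littlewood maximal function of $A'$ at $\tau$ is at
  least $|A(\tau)|^2/(2L^2)$. Thus the integral of $|A|^4$ over the bad
  times is at most $C_LD^2$, and they contribute $O_L(D)E_p$.

  At a good time, shift, rescale and rotate so that $\tau=0$ and
  $A(0)=1$. The function $z(t,\cdot)$ is holomorphic and bounded by $1$
  in the upper half-plane. So is the stationary solution
  $\beta(x)=(ix+\sqrt{4-x^2})/2$ for the amplitude $1$. If $\Im x\ge3$,
  then
  \[
    \partial_t|z-\beta|\le-|z-\beta|+2/L\qquad\text{on }[-L,0].
  \]
  Hence $z(0,\cdot)\to\beta$ in this region as $L\to\infty$. By
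  compactness the boundary values converge weakly-$*$ in
  $L^\infty(\R)$. On $(-2,2)$ we have $|z|\le1=|\beta|$, so there the
  convergence is strong in $L^2$. As this holds along every sequence of
  amplitudes and good times, it is uniform.

  The function $-\bar\zeta(-t)$ solves \eqref{eq:z} with amplitude
  $\bar A(-t)$, so in the same way $\zeta(0,\cdot)\to-\bar\beta$. Thus
  $z-\zeta\to\sqrt{4-x^2}$ in $L^2(-2,2)$. In the original variables,
  the integral over $|x|<2|A|$ at a good time is $c_{s,p}|A|^{3+p}$, up
  to a relative error that vanishes as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
  Take $v=\Delta$ in \eqref{eq:dual}. By Lemma~\ref{lem:trace},
  \[
    \int_0^T\bar AN_1^0\dd\tau=\int_0^TA^2\,\overline{[(z-\zeta)^2]}\dd\tau .
  \]
  Insert $1=\chi_0+(1-\chi_0)$. By \eqref{eq:kato} and
  Lemma~\ref{lem:trace}, the second part is at most
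  $CP^2/\Lambda\le CPE/R$. The first part is given by
  Lemma~\ref{lem:frozen}. Choosing $R$ large and then $D/P$ small
  proves \eqref{eq:slow0}.

  For \eqref{eq:slow1} take $v=\chi_1\Delta$ and
  $\mathbf e=(|A|Ae_1,0)$. We have to estimate
  $\br{\mathbf n,\mathbf e}$. After dividing the three vectors by $P$,
  Proposition~\ref{prop:echo} and Lemmas~\ref{lem:trace}
  and~\ref{lem:frozen} give, up to errors $O(R^{-1})+o(1)$,
  \[
    \|\mathbf n\|^2\le3,\qquad\|\mathbf v\|\le1,\qquad\|\mathbf e\|=1,\qquad
    \br{\mathbf n,\mathbf v}=\frac4\pi,\qquad
    \br{\mathbf v,\mathbf e}=\frac8{3\pi}.
  \]
  Adding to $\mathbf v$ a vector orthogonal to all three, we may assume
  $\|\mathbf v\|=1$. Splitting $\mathbf n$ and $\mathbf e$ into their
  parts along and orthogonal to $\mathbf v$ shows, up to the same
  errors,
  \[
    \Big|\br{\mathbf n,\mathbf e}-\frac{32}{3\pi^2}\Big|
    \le\Big(3-\frac{16}{\pi^2}\Big)^{1/2}\Big(1-\frac{64}{9\pi^2}\Big)^{1/2}.
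  \]
  Here $32/(3\pi^2)=1.080\ldots$ and the right side is $0.620\ldots$,
  which proves \eqref{eq:slow1}.
\end{proof}

\section{Saturation and blow-up}\label{sec:saturation}

Let $A$ solve the amplitude system with $\sigma=1$, and let $T<T^*$. We
keep the notation $E,P,M,D$ and put
\[
  \kappa=|\kappa_2|,\qquad\bar\kappa=\sup_ll|\kappa_l|\le\tfrac14 .
\]
From \eqref{eq:echo} and \eqref{eq:B},
\[
  \|N\|_2\le2\|(lB_l)_l\|_2\le4\kappa P+2\bar\kappa\|N\|_2 .
\]
The map $B\mapsto N$ is linear, so the same estimate applies to
$N-\kappa_2N^0$. This gives
\begin{equation}\label{eq:N}
  \|N\|_2\le8\kappa P,\qquad\|N-\kappa_2N^0\|_2\le16\bar\kappa\kappa P .
\end{equation}
In particular
\begin{equation}\label{eq:lin}
  \big||A(T)|^2-|A_0|^2-2E^2\big|\le16\kappa PE\le16\kappa ME^2 .
\end{equation}

We have $\|A'\|_2\le E+8\kappa P$ and $M^3\le|A_0|^3+3P\|A'\|_2$. So for
any $\nu>0$ and small enough $\kappa$,
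\[
  D\le\nu P+C_\nu(E+|A_0|^{3/2}).
\]
Multiply \eqref{eq:A} by $\bar A$ and use \eqref{eq:N} and
\eqref{eq:slow0}. For every $\delta>0$ and small enough $\bar\kappa$,
\begin{multline}\label{eq:two}
  \Big|\frac{|A(T)|^2-|A_0|^2}2-E^2-\frac{16\Re\kappa_2}{3\pi}\int_0^T|A|^3\dd\tau\Big|\\
  \le\kappa\big(\delta P+C_\delta E+C_\delta|A_0|^{3/2}\big)E .
\end{multline}
If $|\Im\kappa_2|<|\Re\kappa_2|$, we also multiply by $|A|\bar A$ and use
\eqref{eq:slow1}. Since $1.08/\sqrt2-0.63>1/8$, for small $\bar\kappa$
\begin{equation}\label{eq:three}
  \pm\Big(\frac{|A(T)|^3-|A_0|^3}3-\int_0^T|A|^3\dd\tau\Big)
  \ge\kappa\Big(\frac{P^2}9-CE^2-C|A_0|^3\Big),
\end{equation}
where $\pm$ is the sign of $\Re\kappa_2$.

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
  (i) By \eqref{eq:three} and $\int|A|^3\le PE$,
  \[
    \tfrac13|A(T)|^3+\tfrac\kappa9P^2\le PE+C\kappa E^2+C .
  \]
  As $E^2\le\sqrt TP$, this bounds $A$ on bounded intervals, so
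  $T^*=\infty$. It also shows
  \[
    \kappa P\le C(E+1),\qquad|A(T)|^3\le C\kappa^{-1}(E^2+1).
  \]
  Inserting the first bound into \eqref{eq:two}, we obtain
  \begin{equation}\label{eq:balance}
    \Big|E^2-\frac1{A_*}\int_0^T|A|^3\dd\tau\Big|
    \le\frac{|A(T)|^2+1}2+(C\delta+C_\delta\kappa)(E+1)E .
  \end{equation}

  Let $E_\infty\in(0,\infty]$ be the limit of $E$ as $T\to\infty$. If it
  is infinite, then $|A(T)|^2=O(E^{4/3})$. If it is finite, then $P$ is
  bounded, so $A\in H^1(\R^+)$ and $A(T)\to0$. In both cases
  $|A(T)|^2/E^2\to0$.

  We claim that $E_\infty^2\ge1/\kappa$. Otherwise \eqref{eq:lin} gives
  $M^2\le1+2/\kappa+16M$ for all $T$, and hence $16\kappa M\le1$. Then
  \eqref{eq:lin} gives $|A(T)|^2\ge|A_0|^2$ for all $T$, which
  contradicts $E_\infty<\infty$.

  Dividing \eqref{eq:balance} by $E^2$ and letting $T\to\infty$ now
  proves the two-sided bound, after renaming $\delta$. Its consequences
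  follow from H\"older's inequality.

  (ii) As long as $|A|\le1$, estimate \eqref{eq:lin} gives
  $|A(T)|^2\ge|A_0|^2+E^2$. So $|A|$ first equals $1$ at a finite time
  $\tau_1$, and $\int_0^{\tau_1}|A|^2\le1$. By \eqref{eq:A} and
  \eqref{eq:N},
  \[
    \int_0^{\tau_1}|A|^3\dd\tau=\tfrac13(1-|A_0|^3)+O(\kappa).
  \]
  For $T\ge\tau_1$, inequality \eqref{eq:three} therefore reads
  \[
    \tfrac13|A(T)|^3\ge\tfrac13-C\kappa
    +\int_{\tau_1}^T\big(|A|^3-C\kappa|A|^2\big)\dd\tau
    +\frac\kappa9\int_{\tau_1}^T|A|^4\dd\tau .
  \]
  For small $\kappa$ this keeps $|A|$ above $1/2$, so the middle
  integral is nonnegative. Thus $y=|A|^3$ satisfies
  $y(T)\ge\frac12+\frac\kappa3\int_{\tau_1}^Ty^{4/3}\dd\tau$, and $T^*$ is
  finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}]
  Let $y=\kappa^2|A|^2$, and work on the largest interval
  $[0,T']\subset[0,T]$ on which $y\le1+\max\rho^2$. There
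  $E\le C/\kappa$ and $P\le C/\kappa^2$. Multiplying \eqref{eq:two} by
  $2\kappa^2$ gives
  \[
    y(\tau)=y(0)+2\int_0^\tau\Big(y+\frac{16\Re\kappa_2}{3\pi\kappa}\,y^{3/2}\Big)\dd s
    +O(\delta+C_\delta\sqrt\kappa).
  \]
  As $\delta$ is arbitrary, the error tends to zero uniformly. The
  function $\rho^2$ solves the limiting equation, so Gronwall's
  inequality shows $y-\rho^2\to0$ uniformly on $[0,T']$. In particular
  $T'=T$ eventually.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bs} N.~J. Balmforth and R.~Sassi.
A shocking display of synchrony.
\emph{Phys. D}, 143:21--55, 2000.

\bibitem{bargmann} V.~Bargmann.
Irreducible unitary representations of the Lorentz group.
\emph{Ann. of Math.}, 48:568--640, 1947.

\bibitem{bbp} H.~L. Berk, B.~N. Breizman, and M.~Pekker.
Nonlinear dynamics of a driven mode near marginal stability.
\emph{Phys. Rev. Lett.}, 76:1256--1259, 1996.

\bibitem{chiba} H.~Chiba.
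A proof of the Kuramoto conjecture for a bifurcation structure of the
infinite-dimensional Kuramoto model.
\emph{Ergodic Theory Dynam. Systems}, 35:762--834, 2015.

\bibitem{chiba17} H.~Chiba.
A center manifold reduction of the Kuramoto--Daido model with a
phase-lag. arXiv:1609.04126, 2016.

\bibitem{cn} H.~Chiba and I.~Nishikawa.
Center manifold reduction for large populations of globally coupled
phase oscillators.
\emph{Chaos}, 21:043103, 2011.

\bibitem{crawford} J.~D. Crawford.
Scaling and singularities in the entrainment of globally coupled
oscillators.
\emph{Phys. Rev. Lett.}, 74:4341--4344, 1995.

\bibitem{cd} J.~D. Crawford and K.~T.~R. Davies.
Synchronization of globally coupled phase oscillators: singularities
and scaling for general couplings.
\emph{Phys. D}, 125:1--46, 1999.

\bibitem{daido94} H.~Daido.
Generic scaling at the onset of macroscopic mutual entrainment in
limit-cycle oscillators with uniform all-to-all coupling.
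\emph{Phys. Rev. Lett.}, 73:760--763, 1994.

\bibitem{daido96} H.~Daido.
Onset of cooperative entrainment in limit-cycle oscillators with
uniform all-to-all interactions: bifurcation of the order function.
\emph{Phys. D}, 91:24--66, 1996.

\bibitem{dietert} H.~Dietert.
Stability and bifurcation for the Kuramoto model.
\emph{J. Math. Pures Appl.}, 105:451--489, 2016. arXiv:1411.3752.

\bibitem{df} H.~Dietert and B.~Fernandez.
The mathematics of asymptotic stability in the Kuramoto model.
\emph{Proc. R. Soc. A}, 474:20180467, 2018.

\bibitem{dfg} H.~Dietert, B.~Fernandez, and D.~G\'erard-Varet.
Landau damping to partially locked states in the Kuramoto model.
\emph{Comm. Pure Appl. Math.}, 71:953--993, 2018.

\bibitem{fgg} B.~Fernandez, D.~G\'erard-Varet, and G.~Giacomin.
Landau damping in the Kuramoto model.
\emph{Ann. Henri Poincar\'e}, 17:1793--1823, 2016.

\bibitem{gls} G.~Gripenberg, S.-O. Londen, and O.~Staffans.
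\emph{Volterra integral and functional equations}.
Cambridge University Press, 1990.

\bibitem{hickernell} F.~J. Hickernell.
Time-dependent critical layers in shear flows on the beta-plane.
\emph{J. Fluid Mech.}, 142:431--449, 1984.

\bibitem{kp} M.~Komarov and A.~Pikovsky.
The Kuramoto model of coupled oscillators with a bi-harmonic coupling
function.
\emph{Phys. D}, 289:18--31, 2014.

\bibitem{kuramoto} Y.~Kuramoto.
\emph{Chemical oscillations, waves, and turbulence}.
Springer, Berlin, 1984.

\bibitem{neunzert} H.~Neunzert.
An introduction to the nonlinear Boltzmann--Vlasov equation.
In \emph{Lecture Notes in Math.} 1048, pages 60--110. Springer, Berlin,
1984.

\bibitem{oa} E.~Ott and T.~M. Antonsen.
Low dimensional behavior of large systems of globally coupled
oscillators.
\emph{Chaos}, 18:037113, 2008.

\bibitem{strogatz} S.~H. Strogatz.
From Kuramoto to Crawford: exploring the onset of synchronization in
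populations of coupled oscillators.
\emph{Phys. D}, 143:1--20, 2000.

\bibitem{zs} V.~E. Zakharov and A.~B. Shabat.
Interaction between solitons in a stable medium.
\emph{Soviet Phys. JETP}, 37:823--828, 1973.

\end{thebibliography}
\end{document}
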